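\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title[Approximation requires superexponentially many faces]
{Approximation of convex bodies by polytopes requires superexponentially many faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the total number of faces needed, in the worst case, to approximate a $d$-dimensional convex body by a polytope within a factor of $1+\ve$ is $d^{\Theta(d)}\ve^{-\frac{d-1}2}$, although $e^{O(d)}\ve^{-\frac{d-1}2}$ vertices are always enough. The unit ball of the operator norm cannot be approximated within any constant factor by a polytope with $e^{O(d)}$ faces.
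\end{abstract}

\maketitle

\section{Introduction and main results}

For a convex polytope $P$, let $f(P)$ be the number of its non-empty faces of all dimensions, $P$ itself included. Nasz\'odi, Nazarov and Ryabogin \cite{NNR}, improving on Barvinok \cite{B}, proved that every convex body in $\R^d$ has an $\ve$-approximation with $e^{O(d)}\ve^{-\frac{d-1}2}$ vertices. We determine what becomes of this bound when all faces are counted. The letters $c$ and $C$ denote positive absolute constants.

\begin{theorem}\label{main}
Let $d$ be larger than an absolute constant, and let $\ve\in\left(0,\frac12\right)$.

{\rm (i)} There is an origin-symmetric convex body $K\subset\R^d$ such that every polytope $P$ with $(1-\ve)K\subset P\subset K$ satisfies
$$
f(P)\ge d^{\,cd}\,\ve^{-\frac{d-1}2}.
$$

{\rm (ii)} For every convex body $K\subset\R^d$ whose center of mass is the origin, there is a polytope $P$ with $(1-\ve)K\subset P\subset K$ and
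$$
f(P)\le (Cd\log d)^{\frac d2}\,\ve^{-\frac{d-1}2}.
$$
\end{theorem}

The Euclidean ball, which is the usual extremal example, needs only $e^{O(d)}\ve^{-\frac{d-1}2}$ faces (see Section \ref{ball}). The obstruction behind (i) comes from another classical body, and it persists when the error is an arbitrarily large constant.

\begin{theorem}\label{op}
Let $\mathcal B_n$ be the unit ball of the operator norm on the space of real $n\times n$ matrices, and let $A\ge1$. If $P$ is a polytope with $\mathcal B_n\subset P\subset A\mathcal B_n$, then
$$
\log f(P)\ge cA^{-4}n^2\log n .
$$
\end{theorem}

Thus, with $d=n^2$, the Banach--Mazur distance from $\mathcal B_n$ to polytopes with $e^{O(d)}$ faces is at least of order $(\log d)^{1/4}$.

The closest earlier result is due to Arya, Arya, da Fonseca and Mount \cite{AAFM}. Sharpening \cite{AFM}, they obtained $f(P)\le C(d)\ve^{-\frac{d-1}2}$ in every fixed dimension, with an unspecified $C(d)$. For a fixed smooth body and $\ve\to0$, see B\"or\"oczky \cite{Bo}. Theorem \ref{main} says that the best $C(d)$ is $d^{\Theta(d)}$, so the theorems of \cite{NNR} and \cite{AAFM} cannot be merged into one.

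Superexponential losses are known for simplicial polytopes, because simplices have small volume (compare \cite{GHK}). We know of no earlier such bound for arbitrary polytopes. The hardness results in \cite{F} and \cite{HR} concern extension complexity, vertices or facets, for which $e^{O(d)}$ is always enough at constant accuracy.

Two questions are left open. Our constant $c$ in Theorem \ref{main} is far below $\frac12$. Also, we do not know whether the numbers of vertices and of facets can be $e^{O(d)}$ at the same time if the other faces are ignored.

\section{Outline of the proof}

Let $\pi$ be the nearest point projection onto a polytope $P$. The map $\Phi=2\pi-\mathrm{id}$ folds the space like a sheet of paper: it is $1$-Lipschitz, and it is an isometry on each of $f(P)$ pieces (Section \ref{fold}). If the pieces are few, there is a scale, not too small, at which the Gaussian smoothing of $\Phi$ is still almost a local isometry (Section \ref{scale}).

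The Gauss equation restricts the second derivatives of a map whose induced metric is almost flat. In general the restriction is weak, since it involves an indefinite quadratic form. The main observation is that on a space of matrices, a suitable sum of Gauss equations is positive up to a lower order term and controls the ``partial Laplacians'' of the map (Section \ref{gauss}).

On the other hand, if $P$ approximates $\mathcal B_n$, then $\pi$ fixes a typical Gaussian matrix and suppresses a large perturbation of low rank. This forces the partial Laplacians to be large and proves Theorem \ref{op} (Section \ref{opnorm}). Attaching many small copies of a hard body to the Euclidean ball then gives the first part of Theorem \ref{main} (Section \ref{plates}).

For the second part, we take the convex hull of a Poisson process in $(1+\ve)K\setminus K$ whose intensity blows up at $\partial K$. Large facets are few because the cones over them do not overlap, and small facets are counted by the volume of the polar body (Sections \ref{poisson} and \ref{count}).

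Several ingredients are borrowed. The map $\Phi$ goes back to Minty \cite{Mi}. Choosing a scale by an entropy count is an idea of Eldan \cite{E}, in the form given in \cite{EM}. Smoothing a rough isometry in order to use its curvature is the method of \cite{CDS}. The varying intensity is a continuous substitute for the layers of \cite{AAFM}; for the ball, similar processes appear in \cite{GKT}. The integral formula for the number of facets is in the tradition of R\'enyi and Sulanke \cite{RS}.

Throughout, $B$ is the Euclidean unit ball, $|\cdot|$ is the Euclidean (Hilbert--Schmidt) norm of a vector, matrix or tensor, and $\|\cdot\|$ is the operator norm. Gaussian vectors and matrices have independent standard normal entries.

\section{The folding map}\label{fold}

Let $P\subset\R^d$ be a polytope and let $\pi$ be the nearest point projection onto $P$. We call $\Phi(u)=2\pi(u)-u$ the \emph{folding map} of $P$.

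\begin{lemma}\label{lfold}
We have $|\Phi(u)-\Phi(u')|\le|u-u'|$ for all $u,u'\in\R^d$. Equality holds if $\pi(u)$ and $\pi(u')$ lie in the relative interior of the same face of $P$.
\end{lemma}

\begin{proof}
Put $y=\pi(u)$, $x=u-y$, and define $y',x'$ similarly. Then
$$
|u-u'|^2-|\Phi(u)-\Phi(u')|^2=4\langle x,y-y'\rangle+4\langle x',y'-y\rangle .
$$
Both terms are non-negative because $x$ and $x'$ are outer normals to $P$ at $y$ and $y'$. An outer normal at a relatively interior point of a face is orthogonal to that face, which gives the second claim.
\end{proof}

\section{The choice of the scale}\label{scale}

Let $w,z$ be independent Gaussian vectors in $\R^N$. For $\kappa\in(0,1)$, write $\rho=\sqrt{1-\kappa^2}=e^{-s}$ and $w_\kappa=\rho w+\kappa z$. The Ornstein--Uhlenbeck semigroup is given by $\mathcal P_su(w)=\E_zu(w_\kappa)$. We need two standard facts.

\smallskip
\noindent\textit{Fact 1} (see \cite{BGL}, Sections 2.7 and 5.2). The operator $\mathcal P_s$ is self-adjoint with respect to the Gaussian measure and multiplies Hermite polynomials of degree $k$ by $\rho^k$. If $u$ is bounded, then $\mathcal P_su$ has bounded derivatives of all orders, and $\nabla\mathcal P_su=\frac\rho\kappa\E_z[z\,u(w_\kappa)]$. If, in addition, $u\ge0$ and $\E u>0$, then
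$$
\frac d{ds}\E[\mathcal P_su\log\mathcal P_su]=-\E\frac{|\nabla\mathcal P_su|^2}{\mathcal P_su}.
$$

\noindent\textit{Fact 2} (see \cite{DS}, Theorem II.13). A $k\times l$ Gaussian matrix $G$ satisfies $\E\|G\|\le\sqrt k+\sqrt l$ and $\mathbb P\{\|G\|>\sqrt k+\sqrt l+t\}\le e^{-t^2/2}$ for $t>0$.
\smallskip

For $k=l$, Fact 2 and the Cauchy--Schwarz inequality give
\begin{equation}\label{tail}
\E\,|G|^2\one_{\{\|G\|>3\sqrt k\}}\le 2k^2e^{-k/4}.
\end{equation}

Fix a polytope $P\subset\R^d$ and a linear map $\Lambda:\R^N\to\R^d$ with $\|\Lambda\|\le1$. Let $\sigma_\kappa$ be the face of $P$ whose relative interior contains $\pi(\Lambda w_\kappa)$, and put
$$
J(\kappa)=\E\,\big|\E[z\mid w,\sigma_\kappa]\big|^2 .
$$

\begin{lemma}\label{lent}
We have $\int_0^1J(\kappa)\frac{d\kappa}\kappa\le\log f(P)$.
\end{lemma}

\begin{proof}
For a face $F$, let $\Omega_F$ be the preimage of its relative interior under $\pi\circ\Lambda$. Discard the faces for which $\Omega_F$ is a null set, and put $u_F=\mathcal P_s\one_{\Omega_F}=\mathbb P\{\sigma_\kappa=F\mid w\}$. These functions add up to $1$, so the entropy $h(s)=-\sum_F\E[u_F\log u_F]$ stays between $0$ and $\log f(P)$. By Fact 1,
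$$
\nabla u_F=\frac\rho\kappa\,u_F\,\E[z\mid w,\sigma_\kappa=F],
\qquad\text{so}\qquad
h'(s)=\frac{\rho^2}{\kappa^2}J(\kappa).
$$
It remains to integrate, using $\frac{\rho^2}{\kappa^2}\,ds=\frac{d\kappa}\kappa$.
\end{proof}

Now define
\begin{equation}\label{defg}
\psi=\Phi\circ\Lambda,\qquad g=\rho^{-1}\mathcal P_s\psi,\qquad \Gamma=\Lambda^T\Lambda-(Dg)^TDg,
\end{equation}
where $Dg$ is the Jacobian matrix. Thus $\Gamma(w)$ is the difference between a constant metric and the metric induced by $g$. Since $Dg=\mathcal P_s(D\psi)$, all derivatives of $g$ of positive order are bounded.

\begin{lemma}\label{lsmooth}
The matrix $\Gamma(w)$ is positive semidefinite for every $w$. Moreover,
$$
|D^2g|^2\le\kappa^{-2}\tr\Gamma\qquad\text{and}\qquad\E\tr\Gamma\le2J(\kappa).
$$
\end{lemma}

\begin{proof}
By Lemma \ref{lfold}, almost everywhere we have $|D\psi\,\xi|\le|\Lambda\xi|$ for all $\xi$. The average $Dg$ inherits this inequality, which is the first claim.

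Fix $w$; all expectations and variances below are taken in $z$. We have $\partial_kDg=\frac\rho\kappa\E[z_kD\psi(w_\kappa)]$. Bessel's inequality for the orthonormal system $1,z_1,\dots,z_N$ gives
$$
|Dg|^2+\frac{\kappa^2}{\rho^2}|D^2g|^2\le\E|D\psi(w_\kappa)|^2\le|\Lambda|^2 .
$$
Since $\tr\Gamma=|\Lambda|^2-|Dg|^2$, the bound for $D^2g$ follows.

Finally, let $X(z)=\kappa^{-1}\psi(w_\kappa)$, and let $X=\sum_kX_k$ be its Hermite expansion. Then $\E|DX|^2=\sum_kk\,\E|X_k|^2$ and $|\E DX|^2=\E|X_1|^2$, so
$$
2\Var X=2\sum_{k\ge1}\E|X_k|^2\le\E|DX|^2+|\E DX|^2\le|\Lambda|^2+|Dg|^2 .
$$
If two values $z,z'$ give the same face $\sigma_\kappa$, then $|X(z)-X(z')|=|\Lambda z-\Lambda z'|$ by Lemma \ref{lfold}. A variance is half the mean squared distance between two independent copies, so $X$ and $\Lambda z$ have the same conditional variance given $\sigma_\kappa$. Therefore,
$$
\Var X\ge\E\Var(\Lambda z\mid\sigma_\kappa)\ge|\Lambda|^2-\E\big|\E[z\mid\sigma_\kappa]\big|^2 .
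$$
Comparing the two estimates, we get $\tr\Gamma(w)\le2\E|\E[z\mid\sigma_\kappa]|^2$. Now average over $w$.
\end{proof}

\section{The Gauss equation}\label{gauss}

From now on, $\R^N$ is the space of $m\times m$ matrices $w=(w_{ai})$. The \emph{partial Laplacians} are the operators
$$
\Delta_{ij}=\sum_{a=1}^m\frac{\partial^2}{\partial w_{ai}\,\partial w_{aj}},\qquad 1\le i,j\le m .
$$
The Cauchy--Schwarz inequality gives only $\sum_{i,j}|\Delta_{ij}g|^2\le m|D^2g|^2$. The next lemma removes the factor $m$ when $\Gamma$ is small.

\begin{lemma}\label{lgauss}
For $g$ and $\Gamma$ as in \eqref{defg},
$$
\E\sum_{i,j}|\Delta_{ij}g|^2\le2\,\E|D^2g|^2+4\,\E\big[\|w\|^2\tr\Gamma\big].
$$
\end{lemma}

\begin{proof}
Let $u$ be a coordinate of $g$, let $H$ be its Hessian, and let $T$ be a symmetric operator on $\R^N$. With Greek letters indexing the $N$ variables, we have
$$
\sum_{\alpha,\beta,\gamma,\delta}(T_{\alpha\gamma}T_{\beta\delta}-T_{\alpha\beta}T_{\gamma\delta})\,\partial_\gamma\partial_\delta(\partial_\alpha u\,\partial_\beta u)=(\tr TH)^2-\tr(THTH).
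$$
Indeed, the terms with third derivatives cancel by symmetry. Of the remaining terms, those with $T_{\alpha\gamma}T_{\beta\delta}$ give $(\tr TH)^2+\tr(THTH)$, and those with $T_{\alpha\beta}T_{\gamma\delta}$ give $-2\tr(THTH)$. This identity is a linearized Gauss equation.

Gaussian integration by parts replaces $\partial_\gamma\partial_\delta$ with multiplication by $w_\gamma w_\delta-\E w_\gamma w_\delta$. Hence,
\begin{equation}\label{ge}
\E\big[(\tr TH)^2-\tr(THTH)\big]=\E\langle Q_T\nabla u,\nabla u\rangle,
\end{equation}
where
$$
Q_T(w)=Tw\otimes Tw-T^2-\big(\langle Tw,w\rangle-\tr T\big)T .
$$
Note that $\E Q_T=0$.

Let $S$ run over an orthonormal basis of the space of symmetric $m\times m$ matrices, so that $\sum_SS_{ab}S_{a'b'}=\frac12(\delta_{aa'}\delta_{bb'}+\delta_{ab'}\delta_{ba'})$. We first sum \eqref{ge} over the left multiplications $Tw=Sw$. Introduce the symmetric matrices
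$$
H'_{ab}=\sum_iH_{ai,bi},\qquad H''_{ij}=\sum_aH_{ai,aj}=\Delta_{ij}u .
$$
Then $\sum_S(\tr TH)^2=\sum_S\langle S,H'\rangle^2=|H'|^2$, while
\begin{multline*}
\sum_S\tr(THTH)=\sum_S\ \sum_{a,b,a',b',i,j}S_{ab}H_{bi,a'j}S_{a'b'}H_{b'j,ai}=
\\
\frac12\sum_{a,b,i,j}H_{bi,aj}H_{bj,ai}+\frac12\sum_{a,b,i,j}H_{bi,bj}H_{aj,ai}\le\frac12|H|^2+\frac12|H''|^2 .
\end{multline*}
On the right-hand side of \eqref{ge}, we use $\sum_SS^2=\frac{m+1}2I$ and $\tr T=m\tr S$. For every matrix $\xi$, they give
$$
\sum_S\langle Q_T\xi,\xi\rangle=\sum_S\langle Sw,\xi\rangle^2-\frac{m+1}2|\xi|^2-|w^T\xi|^2+m|\xi|^2\ge-\|w\|^2|\xi|^2 .
$$
By transposition, the same estimates hold for the right multiplications $Tw=wS$, with $H'$ and $H''$ interchanged.

Let $Q$ be the sum of $Q_T$ over both families. Then $\E Q=0$, the operator $Q+2\|w\|^2I$ is positive semidefinite, and
$$
\E\Big[\frac12|H'|^2+\frac12|H''|^2-|H|^2\Big]\le\E\langle Q\nabla u,\nabla u\rangle .
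$$
Drop $|H'|^2$ and sum over the coordinates $u$ of $g$. Since $\Lambda^T\Lambda$ is constant and $\Gamma$ is positive semidefinite, the right-hand side becomes
$$
\E\tr\big(Q\,(Dg)^TDg\big)=-\E\tr(Q\Gamma)\le2\,\E\big[\|w\|^2\tr\Gamma\big],
$$
and the lemma follows.
\end{proof}

\begin{corollary}\label{cor}
Let $m\ge10^4$. For every polytope $P\subset\R^d$ and every linear map $\Lambda:\R^{m\times m}\to\R^d$ with $\|\Lambda\|\le1$, there is $\kappa\in\left(0,\frac12\right]$ such that the map $g$ in \eqref{defg} satisfies
$$
\E\sum_{i,j}|\Delta_{ij}g|^2\le304\,m\,\frac{\log f(P)}{\log m}+1 .
$$
\end{corollary}

\begin{proof}
The interval $[m^{-1/2},\frac12]$ has measure at least $\frac14\log m$ with respect to $\frac{d\kappa}\kappa$. By Lemmas \ref{lent} and \ref{lsmooth}, it contains $\kappa$ with $\E\tr\Gamma\le8\log f(P)/\log m$. For this $\kappa$, we have $|D^2g|^2\le m\tr\Gamma$. Since $0\le\tr\Gamma\le m^2$, inequality \eqref{tail} gives
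$$
\E\big[\|w\|^2\tr\Gamma\big]\le9m\,\E\tr\Gamma+2m^4e^{-m/4}.
$$
So the right-hand side in Lemma \ref{lgauss} is at most $38m\,\E\tr\Gamma+1$.
\end{proof}

\section{The operator norm}\label{opnorm}

We shall need slightly more than Theorem \ref{op}. For an integer $1\le r\le n$, put
$$
K_{n,r}=\{Y\in\R^{n\times n}:\ \langle Y,X\rangle\le\sqrt r\,|X|\ \text{ whenever }\operatorname{rank}X\le r\}.
$$
This symmetric convex body consists of the matrices whose $r$ largest singular values have quadratic mean at most $1$. Consequently,
\begin{equation}\label{incl}
\mathcal B_n\subset K_{n,r}\qquad\text{and}\qquad\sqrt r\,B\subset K_{n,r}\subset\sqrt n\,B .
\end{equation}

\begin{proposition}\label{prop}
Let $A\ge1$ and $A^2r\le10^{-4}n$. If $P$ is a polytope with $\mathcal B_n\subset P\subset AK_{n,r}$, then $\log f(P)\ge cA^{-2}rn\log n$.
\end{proposition}

\begin{proof}
Note that $n\ge10^4$. Let $\pi$ and $\Phi$ be the projection and the folding map of $3\sqrt n\,P$. Take independent Gaussian matrices $a,b,Z$ of sizes $n\times r$, $r\times n$, $n\times n$, and put
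$$
\beta=\frac{12A}{\sqrt n},\qquad U=\beta ab+Z,\qquad \Psi=(aa^T-rI)Z .
$$
Every entry of $\Psi$ is a sum of Hermite polynomials of degree $3$ in $(a,Z)$. We first show that $\Phi(U)$ correlates with $\Psi$.

Conditionally on $a$, the centered matrices $U$ and $ab-\beta aa^TZ$ are jointly normal and uncorrelated, hence independent. Also, $\pi(U)\in3A\sqrt n\,K_{n,r}$, the rank of $ab$ is at most $r$, and $\E|ab|^2=rn^2$. Therefore,
$$
\E\langle\pi(U),aa^TZ\rangle=\frac1\beta\,\E\langle\pi(U),ab\rangle\le\frac{3A\sqrt{nr}}\beta\,\E|ab|\le\frac14rn^2 .
$$
Next, $\pi$ is $1$-Lipschitz, $\pi(Z)=Z$ when $\|Z\|\le3\sqrt n$, and $\langle\pi(Z),Z\rangle\ge0$ always, because $0\in P$. By \eqref{tail},
\begin{multline*}
\E\langle\pi(U),Z\rangle\ge\E\langle\pi(Z),Z\rangle-\beta\,\E|ab|\,\E|Z|\ge
\\
\Big(1-2e^{-n/4}-12A\sqrt{r/n}\Big)n^2\ge\frac34n^2 .
\end{multline*}
Thus $\E\langle\pi(U),\Psi\rangle\le-\frac12rn^2$. For fixed $b$, the matrix $U$ is linear in $(a,Z)$, so $\E\langle U,\Psi\rangle=0$. We conclude that
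\begin{equation}\label{corr}
-\E\langle\Phi(U),\Psi\rangle\ge rn^2 .
\end{equation}

Let $\ell=1+\beta\|b\|$. By Fact 2, $\E\ell\le25A$. In view of \eqref{corr}, we can fix a value of $b$ for which
$$
-\E_{a,Z}\langle\Phi(U),\Psi\rangle\ge\frac{rn^2}{25A}\,\ell .
$$
Put $m=n+r$, and regard the block matrix $(a\ Z)$ as the first $n$ rows of an $m\times m$ Gaussian matrix $w$. The linear map $\Lambda w=U/\ell$ has norm at most $1$. Apply Corollary \ref{cor} to $\Lambda$ and the polytope $3\sqrt n\,P/\ell$. The corresponding map $\psi$ in \eqref{defg} is $\Phi(U)/\ell$. By Fact 1 and the inequality $\rho^2\ge\frac34$,
\begin{equation}\label{corrg}
|\E\langle g,\Psi\rangle|=\rho^2\,|\E\langle\psi,\Psi\rangle|\ge\frac{3rn^2}{100A}.
\end{equation}

The matrix-valued map $g=(g_{lj})$ does not depend on the last $r$ rows of $w$. Let $i$ run from $1$ to $r$, and let $j,k,l$ run from $1$ to $n$. Integrating by parts in $a_{ki}$ and $Z_{kj}$, we get
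$$
\sum_{i,j,l}\E\big[a_{li}\,\Delta_{i,r+j}\,g_{lj}\big]=\sum_{i,j,k,l}\E\big[(a_{li}a_{ki}-\delta_{kl})Z_{kj}\,g_{lj}\big]=\E\langle g,\Psi\rangle .
$$
By the Cauchy--Schwarz inequality, the square of the left-hand side is at most $rn^2\,\E\sum_{i,j}|\Delta_{i,r+j}\,g|^2$. Together with \eqref{corrg} and Corollary \ref{cor}, this yields
$$
\frac{9rn^2}{10^4A^2}\le608\,n\,\frac{\log f(P)}{\log n}+1 .
$$
The left-hand side is at least $9n$, so the last term can be absorbed.
\end{proof}

If $A\le\sqrt n/100$, Theorem \ref{op} follows from \eqref{incl} and Proposition \ref{prop} with $r=\lfloor10^{-4}A^{-2}n\rfloor$. For larger $A$, it follows from the trivial bound $f(P)\ge n^2$, provided that $c$ is small enough.

\section{From one hard body to fine approximation}\label{plates}

\begin{lemma}\label{lhard}
Let $R=600$. For every sufficiently large $k$, there is a symmetric convex body $L\subset\R^k$ with $B\subset L\subset RB$ such that every polytope $Q$ with $\frac12L\subset Q\subset2L$ satisfies $f(Q)\ge k^{ck}$.
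\end{lemma}

\begin{proof}
Take $n=\lfloor\sqrt k\rfloor$ and $r=\lfloor n/160000\rfloor$. Let $L$ be the product of $r^{-1/2}K_{n,r}$ and the unit ball of $\R^{k-n^2}$. The inclusions follow from \eqref{incl}. Every face of an affine section of a polytope is the section of a face, so passing to a section does not increase $f$. It remains to apply Proposition \ref{prop} with $A=4$ to $2\sqrt r\,(Q\cap\R^{n\times n})$.
\end{proof}

We now prove part (i) of Theorem \ref{main}. If $\ve\ge(10R)^{-2}$, then $\ve^{-\frac{d-1}2}\le e^{O(d)}$, and the body $K=L$ with $k=d$ works. So assume that $t=10R\sqrt\ve<1$.

Let $\mathcal N$ be a maximal origin-symmetric $t$-separated subset of the unit sphere. The balls of radius $t$ centered at its points cover the sphere. By the monotonicity of the surface area of convex bodies, each of them covers at most a fraction $t^{d-1}$ of it. Hence $\mathcal N$ has at least $t^{-(d-1)}$ points. For $\nu\in\mathcal N$, let $L_\nu=L_{-\nu}\subset\nu^\perp$ be an isometric copy of the body $L$ with $k=d-1$. Define
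$$
K=\conv\Big(B\cup\bigcup_{\nu\in\mathcal N}(\nu+\sqrt\ve\,L_\nu)\Big).
$$
This body is symmetric, and $|x|^2\le1+R^2\ve$ for all $x\in K$.

Fix $\nu\in\mathcal N$ and write points as $x=(1-\delta)\nu+x'$ with $x'\in\nu^\perp$. We claim that
\begin{equation}\label{cone}
\|x'\|_{L_\nu}\le\frac32\sqrt\ve+\frac\delta{2\sqrt\ve}\qquad\text{for all }x\in K .
\end{equation}
This inequality defines a convex set, so it suffices to check it on the sets generating $K$. On $\nu+\sqrt\ve L_\nu$ it is clear. For the other sets, use the identity $|x-\nu|^2=|x|^2-1+2\delta$. If $x\in B$, it gives $|x-\nu|^2\le2\delta$. If $x\in\nu'+\sqrt\ve L_{\nu'}$ with $\nu'\ne\nu$, then $|x-\nu|\ge9R\sqrt\ve$, so $|x|^2-1\le\frac1{81}|x-\nu|^2$ and $|x-\nu|^2\le3\delta$. In both cases, $\|x'\|_{L_\nu}\le|x-\nu|\le\sqrt{3\delta}$, and \eqref{cone} follows from the AM--GM inequality.

Now let $(1-\ve)K\subset P\subset K$ and $\Pi_\nu=\{x:\langle x,\nu\rangle=1-\ve\}$. By the definition of $K$ and by \eqref{cone},
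$$
\tfrac12\sqrt\ve\,L_\nu\subset(P\cap\Pi_\nu)-(1-\ve)\nu\subset2\sqrt\ve\,L_\nu .
$$
By Lemma \ref{lhard}, at least $(d-1)^{c(d-1)}-1$ proper faces of $P$ meet $\Pi_\nu$.

No proper face meets two of these hyperplanes. Indeed, let $x\in P\cap\Pi_\nu$ and $y\in P\cap\Pi_{\nu'}$ with $\nu\ne\nu'$. These points are within $3R\sqrt\ve$ of $\nu$ and $\nu'$ respectively, so $|x-y|\ge4R\sqrt\ve$ and
$$
\Big|\frac{x+y}2\Big|^2\le1+R^2\ve-4R^2\ve<(1-\ve)^2 .
$$
The midpoint of $x$ and $y$ is therefore interior to $P$. Summing over $\nu$, we obtain
$$
f(P)\ge(10R)^{-(d-1)}\big((d-1)^{c(d-1)}-1\big)\,\ve^{-\frac{d-1}2},
$$
which proves (i) with a smaller $c$.

\section{The Poisson polytope}\label{poisson}

We turn to part (ii). Normalize $K$ so that $\vol_d(K)=1$. It is enough to find a polytope with few faces between $K$ and $(1+\ve)K$. Let $\|\cdot\|_K$ be the gauge of $K$, and put
$$
\varphi(x)=\frac{\|x\|_K-1}\ve,\qquad p=3d\log d,\qquad v_0=p^{-\frac d2}\ve^{\frac{d-1}2},\qquad\lambda=\frac1{8^p\,\ve v_0}.
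$$
The function $\varphi$ is convex, and $p\ge2d$. Let $\mu$ be the measure whose density $\varrho$ equals $\lambda\varphi^{-p}$ on $\{0<\varphi\le1\}$ and vanishes elsewhere. Let $P$ be the convex hull of a Poisson process with intensity $\mu$.

\begin{lemma}\label{lpoly}
Almost surely, $P$ is a simplicial polytope with $K\subset\operatorname{int}P$ and $P\subset(1+\ve)K$.
\end{lemma}

\begin{proof}
In this proof, the constants may depend on $K$ and $\ve$. Choose $c_K>0$ with $c_KB\subset K$. For small $\tau>0$, put $\delta=c_K\ve\tau/2$ and cover the surface $\{\varphi=2\tau\}$ by $O(\tau^{-d})$ balls of radius $\delta$ centered on it. Each ball lies in $\{\tau\le\varphi\le3\tau\}$, so its measure is at least a constant times $\tau^{d-p}$. Hence, with probability tending to $1$ as $\tau\to0$, each ball contains a point of the process.

The convex hull $Q$ of these points satisfies $(1+2\ve\tau)K\subset Q+2\delta B\subset Q+\ve\tau K$, so it contains $(1+\ve\tau)K$. Only finitely many points of the process lie outside the latter body, so $P$ is a polytope. It is simplicial because, almost surely, no $d+1$ points of the process lie in a hyperplane.
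\end{proof}

Fix a unit vector $\theta$, and let $x^*\in\partial K$ be a point where $h=\max_{x\in K}\langle x,\theta\rangle$ is attained. For $\tau\in(0,1)$, define
$$
H=\{x:\langle x,\theta\rangle=(1+\ve\tau)h\},\qquad H^+=\{x:\langle x,\theta\rangle>(1+\ve\tau)h\}.
$$
Note that $\varphi\ge\tau$ on $H\cup H^+$. Put
$$
M(\tau)=\mu(H^+),\qquad q(\tau)=-M'(\tau)=\ve h\int_H\varrho .
$$
For a simplex $\Sigma\subset H$, let $v=v(\Sigma)=\frac hd\vol_{d-1}(\Sigma)$. This number does not exceed the volume of $\conv(\{0\}\cup\Sigma)$. We write $\E_H$ for the expectation when the $d$ vertices of $\Sigma$ are independent points of $H$ with density proportional to $\varrho$.

\begin{lemma}\label{lest}
If $\tau\ge\frac12$, then $\E_Hv^2\ge q^2v_0^2$. If $\tau<\frac12$, then
$$
\E_Hv\le(64\tau)^pq\,v_0\qquad\text{and}\qquad\tau q\le2pM .
$$
\end{lemma}

\begin{proof}
Let $\tau\ge\frac12$. The density of a vertex is then at most $D=2^p\lambda\ve h/q$, so its entropy is at least $-\log D$. Among distributions with a given covariance matrix $V$, the normal one has the largest entropy. Hence the covariance matrix of a vertex satisfies $(2\pi e)^{d-1}\det V\ge D^{-2}$. Expanding the square of the determinant that gives the volume of a simplex, we get $\E_H\vol_{d-1}(\Sigma)^2=\frac d{(d-1)!}\det V$. Thus
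$$
(\E_Hv^2)^{\frac12}\ge\frac q{\sqrt{d!}\,(2\pi e)^{\frac{d-1}2}\,2^p\lambda\ve}\ge\frac q{8^p\lambda\ve}=qv_0 ,
$$
where we used $\sqrt{d!}\le e^{p/6}$ and $d\le p/2$.

Now let $\tau<\frac12$. For $s\ge1$, the convex set $S_s=\{x\in H:\varphi(x)\le s\tau\}$ contains the point $(1+\ve\tau)x^*$, at which $\varphi=\tau$. The homothety with this center and ratio $1/s$ maps $S_s$ into $S_2$. So $\vol_{d-1}(S_s)\le s^{d-1}W$, where $W=\vol_{d-1}(S_2)$. It follows that
$$
\int_H(\varphi/\tau)^{d-1-p}\le\sum_{k\ge0}2^{k(d-1-p)}\,2^{(k+1)(d-1)}W\le2^dW .
$$
On the other hand,
\begin{equation}\label{W}
\frac q{\ve h}=\int_H\varrho\ge\lambda(2\tau)^{-p}W .
\end{equation}
Consequently, every vertex $x$ satisfies $\E_H(\varphi(x)/\tau)^{d-1}\le2^{p+d}$. The simplex $\Sigma$ lies in $S_s$, where $s$ is the largest value of $\varphi/\tau$ at its vertices. Therefore, $\E_H\vol_{d-1}(\Sigma)\le d\,2^{p+d}W$. Using \eqref{W} again, we get
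$$
\E_Hv\le2^{p+d}hW\le\frac{(8\tau)^pq}{\lambda\ve}=(64\tau)^pq\,v_0 .
$$

For the last claim, consider the homothety $x\mapsto\tilde x=(1-\delta)x+\delta(1+2\ve\tau)x^*$ with small $\delta>0$. If $x\in H^+$ and $\varphi(x)\le1$, then $\tilde x$ lies in the half-space corresponding to $(1+\delta)\tau$, and
$$
\varphi(\tilde x)\le(1-\delta)\varphi(x)+2\delta\tau\le\min\{1,(1+\delta)\varphi(x)\}.
$$
Hence $M((1+\delta)\tau)\ge(1-\delta)^d(1+\delta)^{-p}M(\tau)$. Letting $\delta\to0$, we obtain $\tau q\le(d+p)M\le2pM$.
\end{proof}

\section{Counting the facets}\label{count}

We use three more classical facts.

\smallskip
\noindent\textit{Fact 3} (the Mecke formula; see \cite{LP}, Theorem 4.4). Let $\eta$ be a Poisson process with a $\sigma$-finite non-atomic intensity $\mu$, and let $G\ge0$ be measurable. The expected sum of $G(X,\eta)$ over the $d$-element subsets $X\subset\eta$ is $\frac1{d!}\int\E\,G(X,\eta\cup X)\,d\mu^d(X)$.

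\smallskip
\noindent\textit{Fact 4} (the Blaschke--Petkantschin formula; see \cite{SW}, Theorem 7.2.7). If $x_1,\dots,x_d$ are the vertices of a simplex $\Sigma$ in the hyperplane $H=\{x:\langle x,\theta\rangle=t\}$, where $t>0$, then
$$
dx_1\cdots dx_d=(d-1)!\,\vol_{d-1}(\Sigma)\,d_Hx_1\cdots d_Hx_d\,dt\,d\theta .
$$
Here $d_Hx$ is the Lebesgue measure on $H$, and $d\theta$ is the surface measure on the unit sphere.

\smallskip
\noindent\textit{Fact 5} (the Blaschke--Santal\'o inequality; see \cite{MP}). If the center of mass of $K$ is the origin, then its polar body satisfies $\vol_d(K)\vol_d(K^\circ)\le\vol_d(B)^2$. In our normalization, this gives
$$
\int h^{-d}\,d\theta=d\vol_d(K^\circ)\le e^{O(d)}d^{-d}.
$$

By Lemma \ref{lpoly}, a set of $d$ points of the process spans a facet of $P$ exactly when its hyperplane $H$ misses $K$ and $H^+$ contains no point of the process. For a given $H$, the latter event has probability $e^{-M}$. Since $dt=\ve h\,d\tau$, Facts 3 and 4 show that for $j=0,1$,
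\begin{equation}\label{mecke}
\E\sum_{\text{facets }\Sigma}v(\Sigma)^j=\ve^{-(d-1)}\int h^{-d}\int_0^1e^{-M}q^d\,\E_Hv^{j+1}\,d\tau\,d\theta .
\end{equation}
We need to bound this expression for $j=0$. For $j=1$, it is at most $\vol_d((1+\ve)K)\le2^d$.

Call $H$ \emph{large} if $\E_Hv^2\ge v_0^2$, and \emph{small} otherwise. For large $H$, we have $\E_Hv\le\E_Hv^2/v_0$. So the large hyperplanes contribute at most $2^d/v_0$ to \eqref{mecke} with $j=0$.

For small $H$, we have $\E_Hv\le v_0$. If $\tau\ge\frac12$, then $q\le1$ by Lemma \ref{lest}, so these hyperplanes contribute at most $v_0$ to the inner integral. If $\tau<\frac12$, put $\gamma=\frac{d-1}{p-1}\in(0,1)$ and $\alpha=\gamma p=d-1+\gamma$. By Lemma \ref{lest},
$$
\E_Hv\le v_0\min\{1,(64\tau)^pq\}\le v_0(64\tau)^\alpha q^\gamma,
$$
whence
$$
q^d\,\E_Hv\le v_0(64\tau q)^\alpha q\le v_0(128pM)^\alpha q .
$$
As $q\,d\tau=-dM$ and $\alpha<d$, these hyperplanes contribute at most
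$$
v_0(128p)^d\int_0^\infty e^{-M}M^\alpha\,dM\le v_0(128p)^d\,d!
$$
to the inner integral. By Fact 5, the expected number of facets of $P$ is at most
$$
\frac{2^d}{v_0}+e^{O(d)}p^d\,v_0\,\ve^{-(d-1)}=e^{O(d)}p^{\frac d2}\ve^{-\frac{d-1}2}.
$$
For a simplicial polytope, $f(P)$ is at most $2^d$ times the number of facets. Hence some realization of $(1+\ve)^{-1}P$ satisfies (ii), and Theorem \ref{main} is proved.

\section{The Euclidean ball}\label{ball}

For comparison, we verify the elementary bound for the ball quoted in the introduction. Let $\chi$ be the piecewise linear function interpolating $s\mapsto s^2$ at the points of $\sqrt{\ve/d}\;\mathbb Z$, and let $P=\{x:\sum_i\chi(x_i)\le1\}$. Since $|x|^2\le\sum_i\chi(x_i)\le|x|^2+\frac\ve4$, we have $(1-\ve)B\subset P\subset B$.

The function $\sum_i\chi(x_i)$ is affine on each relatively open cell of the cubical grid of mesh $\sqrt{\ve/d}$. Such a cell meets $\partial P$ in a relatively open convex set, so it meets the relative interior of at most one proper face. The cubes meeting $\partial P$ lie within distance $2\sqrt\ve$ of the unit sphere. By comparing volumes, there are at most $e^{O(d)}\ve^{-\frac{d-1}2}$ of them, and each consists of $3^d$ cells. Thus $f(P)\le e^{O(d)}\ve^{-\frac{d-1}2}$.

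\end{document}
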